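# Must Testing under Weak Fairness: Full Abstraction and Decidability for CCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak fairness says that a component which stays enabled eventually moves. I characterise the must-testing preorder of CCS under this assumption, and the coarsest precongruence that preserves linear-time properties. The two differ: recursive contexts observe exactly one instantaneous refusal more than tests do. Both relations are decidable for finite-state systems. They are PSPACE-complete on state graphs and EXPSPACE-complete on networks of automata.

## 1. Introduction

When can one communicating process replace another, in every context, without losing a property that holds under a weakly fair scheduler? Consider

$$N := a.0+\tau.N, \qquad N' := a.0+\tau.\tau.N'.$$

A partner waiting to synchronise on $a$ is continuously enabled next to $N$, so weak fairness guarantees that it is served. Next to $N'$ it may wait forever. Yet weak bisimilarity, classical must testing, should testing and just testing all identify $N$ and $N'$.

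The difficulty is that a waiting component can be kept enabled by several partners in turn. Fairness of a run therefore depends on how the components are interleaved, and not only on their separate runs.

### Previous results

Costa and Stirling [5] defined weak fairness of components for CCS. Cacciagrano, Corradini and Palamidessi [4] defined weakly fair must testing, for the π-calculus, and compared it with other ways of passing a test. Van Glabbeek [7, §3] noted that the testing preorders for the fairness notions surveyed in [9] had not been explored.

Characterisations are known under other assumptions:

- progress (De Nicola and Hennessy [6]);
- unconditional fairness (Hennessy [10]);
- the fairness implicit in should testing (Rensink and Vogler [13]);
- strong process fairness, in an imperative language (Brookes and Older [2]);
- justness (Vogler [15] and van Glabbeek [8]).

Three results come closest to the present problem.

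- For I/O automata, weakly fair must testing is fair trace inclusion [7]. There no component can block another, so the difficulty above does not arise.
- Brookes [1] obtains full abstraction for a weaker form of fairness. It forbids two processes to wait forever on matching actions, but lets a moving process ignore a waiting one.
- Older [12] gives a compositional semantics for weak process fairness that is sound but not fully abstract.

My accounts of [2], [12] and the fairness notion of [1] are from memory. No proof below depends on them. I know of no earlier characterisation, or decision procedure, for the preorders studied here.

### New results

For CCS with guarded choice, unrestricted guarded recursion and dynamic process creation, I prove the following.

1. Weakly fair must testing is characterised by a new kind of failure (Theorem 1).
2. Adding one *anchored* refusal to each failure gives a fully abstract semantics for all contexts (Theorem 2).
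3. The resulting preorder is also a precongruence for recursion on open terms (Theorem 3).
4. On finite-state systems both preorders are decidable, with the complexities stated in the abstract. Against an $n$-state specification, tests with $n+1$ components suffice, and $n-1$ can be necessary (Theorem 4).

The method is that of *Just Testing* [8]: make the completeness criterion a parameter of must testing, attach refusal information to complete runs, and detect each failure by a universal test. For justness, one refusal set per run is enough. Weak fairness needs families of recurring refusals, tests that switch their observations on and off, and a limit argument for recursion. The limit argument uses a queue of obligations, as does the feasibility proof in [8].

I work with action-based CCS, not with the imperative language of [12]. As in [8], failures are defined from the operational semantics.

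## 2. CCS and weak fairness

Fix an uncountable set of names, so that fresh names always exist. *Actions* are names and their complements, and $\alpha$ ranges over actions and $\tau$. Terms are

$$P ::= \sum_{i\in I}\alpha_i.P_i \;\Big|\; P|P \;\Big|\; P\backslash L \;\Big|\; P[f] \;\Big|\; K \;\Big|\; \checkmark .$$

The sets $I$ and $L$ are countable, and $0$ is the empty sum. A relabelling $f$ maps actions to actions, commutes with complement, and moves only countably many actions. Each term comes with countably many definitions $K:=P$. These are *guarded*: unfolding the identifiers that are not beneath a prefix terminates. A term is *finite* if all these countable data are finite.

The constant $\checkmark$ denotes success and has no transitions. A *process* is a term without $\checkmark$, and a *test* is any term. A *context* may also contain holes, including inside definitions.

After unfolding, a state is a finite tree. Its inner nodes are parallel compositions, restrictions and relabellings. Its leaves are called *threads*. The transitions are the usual ones:

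- A thread with a summand $\tau.P$ can move alone.
- A summand $x.P$ *offers* $x$. Offers travel up the tree, are renamed by relabellings, and are stopped by restrictions on their name.
- Two complementary offers meeting at a parallel node give a $\tau$-transition. An offer reaching the root gives a visible transition.

A thread that moves is replaced by its continuation, whose leaves are *new* threads. Inner nodes never change, so a thread's offers are constant during its life.

A state *refuses* a set $X$ of actions if it has no transition with a label in $X$. It may have $\tau$-transitions. A thread is *$E$-disabled* if it takes part in no transition with a label in $E\cup\{\tau\}$. *Disabled* means $\emptyset$-disabled, and *enabled* means not disabled.

A *run* is an infinite sequence of $\tau$-transitions and idle steps. A thread *starves* if it appears and never moves. A run is **fair** if every starving thread is disabled at infinitely many positions. This is weak fairness of components. In particular, an eventually idle run is fair iff its last state has no $\tau$-transition.

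A run is *failing* if it is fair and none of its states has a thread $\checkmark$. A term *can fail* if it has a failing run. For processes $P,Q$, define:

- $P\sqsubseteq_t Q$ if, for every test $T$, whenever $T|Q$ can fail, so can $T|P$;
- $P\sqsubseteq_c Q$ if, for every context $C$, whenever $C[Q]$ can fail, so can $C[P]$.

The first relation is the weakly fair must-testing preorder.

To define *fair traces*, allow visible transitions in runs, and count a thread as disabled only if it takes part in no transition at all. Fair traces are the sequences of visible labels of the resulting fair runs. Preserving all linear-time properties means reverse inclusion of fair traces.

## 3. Weakly fair failures

**Definition.** A *scenario* consists of:

- for each $i\in\mathbb N$, a countable set $E_i$ of actions and an element $a_i\in E_i\cup\{\bullet\}$;
- countably many *probes* $(X_j,I_j)$, where $X_j$ is a countable set of actions and $I_j\subseteq\mathbb N$;
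- optionally, one *anchor* $(X,d)$, where $d\in\mathbb N$ and $X$ is one of the sets $X_j$.

A *path of $P$ along the scenario* starts at $P$ and is divided into slots $0,1,2,\dots$. Slot $i$ consists of finitely many $\tau$-transitions, possibly none. It is followed by an $a_i$-transition into the first state of slot $i+1$, or by an idle step if $a_i=\bullet$.

The path *fulfils* the scenario if the following hold.

- **(F1)** For each starving thread, there are infinitely many $i$ such that the thread is $E_i$-disabled in some state of slot $i$.
- **(F2)** For each probe $(X_j,I_j)$, there are infinitely many $i\in I_j$ such that some state of slot $i$ refuses $X_j$.
- **(F3)** If there is an anchor $(X,d)$, some state of slot $d$ refuses $X$.

A *failure* of $P$ is a scenario fulfilled by some path of $P$. Write $\mathcal F(P)$ for the set of failures and $\mathcal F_0(P)$ for those without an anchor.

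Intuitively, $E_i$ is what the environment accepts during slot $i$. A probe is a starving thread of the environment that waits for $X_j$ and has no other partner during the slots in $I_j$.

The fair traces of $P$ can be read off $\mathcal F_0(P)$. Take the failures without probes in which every $E_i$ contains all actions that $P$ can ever perform, and delete $\bullet$ from $a_0a_1\cdots$.

**Theorem 1.** $P\sqsubseteq_t Q$ iff $\mathcal F_0(Q)\subseteq\mathcal F_0(P)$.

**Theorem 2.** The following are equivalent.

- (a) $P\sqsubseteq_c Q$.
- (b) $\mathcal F(Q)\subseteq\mathcal F(P)$.
- (c) For every $\checkmark$-free context $C$, every fair trace of $C[Q]$ is a fair trace of $C[P]$.

A *recursive specification* $M=(M_k)_k$ is a countable family of $\checkmark$-free contexts with holes $\square_k$, such that after unfolding every hole is beneath a prefix. Let $\operatorname{rec}M$ be the family of processes defined by $K_k:=M_k[\vec K]$.

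**Theorem 3.** Let $M,N$ be recursive specifications with the same index set. If $M_k[\vec R]\sqsubseteq_c N_k[\vec R]$ for all $k$ and all processes $\vec R$, then $(\operatorname{rec}M)_k\sqsubseteq_c(\operatorname{rec}N)_k$ for all $k$.

**Example: one refusal is observable.** The processes $a.0$ and $\tau.a.0$ have the same unanchored failures, because inserting or deleting the $\tau$ affects only finitely many slots. But only $\tau.a.0$ can refuse $\{a\}$ in slot 0, then perform $a$, and then refuse $\{a\}$ forever. So $\sqsubseteq_t$ is not preserved by contexts.

**Example: two refusals are not.** The processes

$$c.\tau.a.\tau.b.0 \qquad\text{and}\qquad c.\tau.a.b.0+c.a.\tau.b.0$$

are equivalent in all contexts. Given a fulfilling path of the first, delete a $\tau$-prefix whose state is not used for the anchor. For the converse, insert the missing $\tau$.

## 4. Soundness

### Replacing one subprocess

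**Lemma 1.** Let $\rho$ be a fair run whose initial state has the process $Q$ at a node $\nu$. Call the threads that are not in the subtree at $\nu$ *outside* threads.

(a) If $\mathcal F_0(Q)\subseteq\mathcal F_0(P)$, then the state with $P$ in place of $Q$ has a fair run $\rho'$ in which the outside threads make the same moves in the same order.

(b) Suppose that $\mathcal F(Q)\subseteq\mathcal F(P)$, and that a starving outside thread $t_0$ is present and disabled at position $p$ of $\rho$. Then $\rho'$ can be chosen to have a position $p'$ at which $t_0$ is disabled and the outside has made exactly the moves it had made at $p$.

*Proof.* Insert infinitely many idle steps into $\rho$, which preserves fairness. Cut $\rho$ at every step that is not a $\tau$-transition internal to the subtree at $\nu$. This gives infinitely many finite slots, and the outside is constant within each. Let $a_i$ be the action of the subtree in the step ending slot $i$, or $\bullet$ if it does not take part.

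For an outside thread $t$, let $X_t$ be the set of actions whose offer at $\nu$ would synchronise with $t$. This set is countable and does not change with time. Let $E_i$ be the union of the $X_t$ over the outside threads present in slot $i$. Then $a_i\in E_i\cup\{\bullet\}$.

Let $I_t$ be the set of slots in which $t$ is present and takes part in no $\tau$-transition involving only outside threads. Put any state $q$ at $\nu$, together with the outside of slot $i$. Then:

1. a thread of $q$ is disabled in the whole state iff it is $E_i$-disabled in $q$;
2. a present outside thread $t$ is disabled iff $i\in I_t$ and $q$ refuses $X_t$.

Take one probe $(X_t,I_t)$ for each starving outside thread $t$. In case (b), add the anchor $(X_{t_0},d)$, where $d$ is the slot containing $p$. By 1, 2 and fairness, the moves of the subtree fulfil this scenario. It is thus a failure of $Q$, and hence of $P$.

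Combine a fulfilling path of $P$ with the unchanged outside, slot by slot. The steps between slots remain possible because the $a_i$ are the same. By 1 and 2, conditions (F1) and (F2) make the resulting run fair. Condition (F3) supplies $p'$. ∎

Part (a), applied to $T|Q$, proves the "if" direction of Theorem 1.

### Replacing infinitely many subprocesses

A recursive context can create infinitely many copies of its argument. Replacing them one by one is not enough, because each replacement might postpone the next moment at which a starving thread is disabled. The anchor prevents this.

**Proposition 2.** Let $M,N$ be recursive specifications with $\mathcal F(N_k[\vec R])\subseteq\mathcal F(M_k[\vec R])$ for all $k$ and $\vec R$. For every context $C$, if $C[\operatorname{rec}N]$ can fail, then so can $C[\operatorname{rec}M]$.

*Proof.* Let $\Delta$ be a countable, complement-closed set containing all actions mentioned in $C,M,N$, including those in restrictions and relabellings. Take names $m,z\notin\Delta$ and define

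$$R_k := m.N_k[\vec R]+\sum_{x\in\Delta}x.z.0,\qquad D:=\bar m.D+\bar z.\checkmark .$$

Call the threads $R_k$ *markers*, and call a synchronisation on $m$ an *opening*.

For $l\in\mathbb N\cup\{\infty\}$, a *run of level $l$* is a run of $C[\vec R]\,|\,D\,|\,0$, modified as follows. In each of the first $l$ openings, the marker $R_k$ continues as $M_k[\vec R]$ instead of $N_k[\vec R]$.

In a failing run of any level, every marker is eventually opened. Indeed, $D$ keeps it enabled, so it must move. Any other move creates a thread $z.0$, which stays enabled until it produces $\checkmark$.

*Step 1: there is a failing run of level 0.* Follow a failing run of $C[\operatorname{rec}N]$, opening all markers as soon as they appear. By guardedness, an opening creates no new marker thread. Once the markers are opened, the threads have the same offers as in the original state. So the original starving threads are still disabled infinitely often. If $D$ starves, eventually no markers appear and $D$ is disabled.

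*Step 2: from level $l$ to level $l+1$.* If there is no $(l+1)$-th opening, nothing needs to change. Otherwise, that opening creates $N_k[\vec R]$ at some node $\nu$, and the rest of the run is an ordinary run. Apply Lemma 1 to that suffix to replace $N_k[\vec R]$ by $M_k[\vec R]$. The result is a failing run of level $l+1$.

*Step 3: there is a failing run of level $\infty$.* We construct failing runs $\rho_r$ and positions $0=p_0<p_1<\cdots$ such that:

- the level $l_r$ of $\rho_r$ is the number of openings before $p_r$;
- $\rho_{r+1}$ agrees with $\rho_r$ up to position $p_r$.

Step 1 gives $\rho_0$. We also maintain a finite first-in-first-out queue of threads.

At stage $r$, append to the queue all threads that are present at $p_r$, starve in $\rho_r$, and are not yet queued. The queue is nonempty because of the added thread $0$. Let $t_r$ be its first element, and move $t_r$ to the back.

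Choose $p>p_r$ such that $t_r$ is disabled at $p$, and every non-starving thread present at $p_r$ has moved by $p$. Let $l$ be the number of openings before $p$.

Raise the level from $l_r$ to $l$ by repeating Step 2. Each time, use Lemma 1(b) for $t_r$ and $p$, and then replace $p$ by $p'$. Each replaced subtree is created after $p_r$ and no later than $p$. It contains neither $D$ nor any thread present at $p_r$. Each replacement therefore preserves:

- the prefix up to $p_r$;
- the number $l$ of openings before $p$, since these are the moves of $D$;
- which threads present at $p_r$ starve, and the fact that the others have moved by $p$;
- the fact that $t_r$ is disabled at $p$.

Let $\rho_{r+1}$ and $p_{r+1}$ be the final run and position.

The fixed prefixes converge to a run of level $\infty$ without $\checkmark$. Suppose $t$ starves in this limit. For all large $r$ it is present at both $p_r$ and $p_{r+1}$, so it starves in $\rho_r$. Hence $t=t_r$ for infinitely many $r$, and $t$ is disabled at each corresponding $p_{r+1}$. The limit is fair.

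*Step 4: remove the markers.* In the limit run, replace each marker $R_k$, from the moment it appears, by the state $M_k[\vec R]$ that it later becomes. Turn openings into idle steps, and drop $D$ and the added $0$. Reading $\vec R$ as $\operatorname{rec}M$, this is a run of $C[\operatorname{rec}M]$ without $\checkmark$.

Each of its starving threads is, from some point on, a starving thread of the limit run. A marker offers every action of $\Delta$, and hence everything that its replacement offers. So a thread that was disabled remains disabled, and the run is fair. ∎

Taking the hole-free specifications $M=(P)$ and $N=(Q)$ proves (b)⇒(a) of Theorem 2.

## 5. Completeness

Fix $P$, $Q$ and a scenario $s$, with probes numbered $1,2,\dots$. Let $\Sigma$ be a countable, complement-closed set containing the actions of $s$ and all visible actions that $P$ and $Q$ can perform. In this section $R$ is either $P$ or $Q$, and all auxiliary names are fresh.

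Let $f$ rename $\Sigma$ to a fresh copy, and let $f'$ rename the copy back. Both are the identity elsewhere. Put

$$A\parallel B:=(A[f]\,|\,B)[f'].$$

On the terms below, this is parallel composition without synchronisation on $\Sigma$.

Write $\bar\bullet=\tau$, and use $+$ to merge sums. Define

$$\mathrm{Off}(X):=\sum_{x\in X}\bar x.\checkmark,\qquad W_i:=\tau.\checkmark+\sum_{j:\ i\notin I_j}\bar g_j.\checkmark,\qquad B_j:=g_j.\checkmark+\mathrm{Off}(X_j).$$

If there are $k<\infty$ probes, let $L:=B_1\parallel\cdots\parallel B_k$, omitted when $k=0$. Otherwise let $L:=L_1$, where $L_j:=\tau.(B_j\parallel L_{j+1})$.

In a failing run every $B_j$ appears and starves, so it must be disabled infinitely often. The summands $W_i$ will keep it enabled outside the slots in $I_j$.

We also use the following observation.

> (∗) On a path satisfying (F2), a starving thread offers no action of any $X_j$ at the root.

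This holds because the thread's offers are constant and $X_j$ is refused infinitely often.

### The universal test

**Lemma 3.** Suppose $s$ has no anchor. Let

$$T_i:=\bar a_i.T_{i+1}+\mathrm{Off}(E_i)+W_i,\qquad T:=T_0\parallel L.$$

Then $T|R$ can fail iff $s\in\mathcal F_0(R)$.

*Proof.* Each $T_i$ is always enabled. In a failing run it must therefore move, and it must use the summand $\bar a_i.T_{i+1}$. So $R$ follows a path along $s$, with slot $i$ being the lifetime of $T_i$.

In slot $i$, a present thread $B_j$ is disabled iff $i\in I_j$ and the state of $R$ refuses $X_j$. A thread of $R$ is disabled iff it is $E_i$-disabled and offers no action of $X_j$ for any present $B_j$. Fairness thus gives (F1) and (F2).

Conversely, execute a fulfilling path together with $T_0,T_1,\dots$. If $L$ creates probes, let it create one per slot. By the same two equivalences and (∗), this run is failing. ∎

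If $s\in\mathcal F_0(Q)\setminus\mathcal F_0(P)$, this test separates $P$ and $Q$. That completes the proof of **Theorem 1**.

### The universal context

Now let $s$ have the anchor $(X_1,d)$, renumbering the probes if necessary. Add an index $0$ with $X_0:=X_1$ and $I_0:=\{i: i\ge d\}$. Define $B_0$ as above, and include $j=0$ in the definition of $W_i$.

The context runs infinitely many copies of its argument, each with its own controller. The thread $B_0$ can be disabled only while the newest copy is in slot $d$. Define

$$
\begin{aligned}
C_i&:=\overline{\mathit{sleep}}.Z_i+\mathrm{Off}(E_i)+W_i, & H&:=\mathit{sleep}.(V\parallel H),\\
Z_i&:=\overline{\mathit{wake}}.C'_i+W_i, & V&:=\mathit{wake}.0+\mathrm{Off}(\Sigma),\\
C'_i&:=\bar a_i.C_{i+1}+\mathrm{Off}(E_i)+W_i\quad(i\ne d), & Y&:=\overline{\mathit{start}}.0+\bar g_0.\checkmark,\\
C'_d&:=\bar a_d.(C_{d+1}\,|\,Y)+\mathrm{Off}(E_d)+W_d, & S&:=(\square\,|\,C_0)\parallel \mathit{start}.S,
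\end{aligned}
$$

$$U:=(B_0\parallel L\parallel H)\;|\;S.$$

Call each instance of $\square\,|\,C_0$ a *cell*. Its *controller* is in slot $i$ when it is $C_i$, $Z_i$ or $C'_i$, and is *asleep* when it is $Z_i$. Different cells cannot synchronise on $\Sigma$.

Sleeping withdraws a controller's offers in $\Sigma$, which could otherwise keep a probe enabled. During sleep, a thread $V$ makes offers to the copies instead.

**Lemma 4.** $U[R]$ can fail iff $s\in\mathcal F(R)$.

*Proof.* (⇒) Consider a failing run. Controllers are always enabled, so each passes through all slots. A visible move of a copy of $R$ produces $\checkmark$ unless it synchronises with the first summand of its own controller $C'_i$. Every copy therefore follows a path along $s$.

Each copy satisfies (F2). Whenever $B_j$ is disabled, every controller is in a slot of $I_j$ and every copy refuses $X_j$. This happens infinitely often, and each slot lasts finitely long.

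Each copy satisfies (F1). Suppose one of its threads is disabled while its controller is in slot $i$. If the controller is awake, the thread is $E_i$-disabled. If the controller is asleep, some $V$ is present, because the number of threads $V$ equals the number of sleeping controllers. The thread is then $\Sigma$-disabled, and hence $E_i$-disabled.

Some copy satisfies (F3). At every moment, either the newest controller is in a slot at most $d$, or a thread $Y$ is present. Take a moment at which $B_0$ is disabled. Then no $Y$ is present and no controller is in a slot below $d$. So the newest controller is in slot $d$, and its copy refuses $X_0=X_1$. That copy fulfils $s$.

(⇐) Let $\pi$ fulfil $s$. Every copy will follow $\pi$. Copies and slots advance only while all controllers are awake. In a slot not used for a check below, the controller sleeps and immediately wakes.

To *check* $j\ge1$, do the following.

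1. Advance each cell to a later slot in $I_j$, and to a state of that slot refusing $X_j$. This is possible by (F2).
2. Put all controllers to sleep. Now $B_j$ is disabled.
3. Wake all controllers.

Schedule the run in rounds. At the start of a round, the newest cell has not moved, all older cells are past slot $d$, and no $Y$ is present. A round has three parts.

- Advance the newest cell to the anchor state of $\pi$ in slot $d$. Advance each older cell to a state in a later slot that refuses $X_1$. Put all controllers to sleep, which disables $B_0$, and wake them.
- Let $L$ create its next probe, if any. Then check every $j\ge1$ for which $B_j$ is present. This takes the newest cell past slot $d$ and creates one $Y$.
- Let $Y$ start a new cell.

No $\checkmark$ appears, and every $B_j$ is disabled infinitely often. Every other thread of the context either moves or is $0$.

It remains to consider a starving thread of a copy. Each state of each slot of $\pi$ is visited at a moment when no $V$ is present. By (F1) and (∗), the thread is disabled infinitely often. So the run is failing. ∎

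**Proof of Theorems 2 and 3.** Lemmas 3 and 4 give (a)⇒(b), and Proposition 2 gave the converse. Theorem 3 follows from this equivalence and Proposition 2.

For (a)⇒(c), contexts compose, so $C[P]\sqsubseteq_c C[Q]$. Apply (a)⇒(b) to these two processes, and recall that failures determine fair traces.

For (c)⇒(a), take any context $C$. Replace $\checkmark$ by $w.0$ for a fresh name $w$, and restrict all other names occurring in $C,P,Q$. Call the result $C'$. A thread $w.0$ must move in every run that defines a fair trace. Hence $C[R]$ can fail iff the empty sequence is a fair trace of $C'[R]$. ∎

## 6. Finite-state systems

An *automaton* is a finite term without parallel composition, restriction or relabelling. A *network* is a finite term built from automata, its *components*, by those three operators. Its *state graph* lists the reachable states and transitions, and records the participating components of each transition.

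**Theorem 4.** Let $P,Q$ be $\checkmark$-free networks, where $P$ has $n$ states.

(a) If $P\not\sqsubseteq_c Q$, a finite context separates them. If $P\not\sqsubseteq_t Q$, a network test with at most $n+1$ components separates them.

(b) For every $n\ge4$, there are automata $P\not\sqsubseteq_t Q$ for which every separating network test has at least $n-1$ components.

(c) Deciding either preorder is PSPACE-complete when the state graphs are given, and EXPSPACE-complete when the networks are given.

For a network, (F1) says that for each component there are infinitely many $i$ such that the component moves in or at the end of slot $i$, or is $E_i$-disabled in some state of that slot. Thus (F1) and (F2) form a countable set of *requirements*, one per component and one per probe. Each asks for infinitely many slots that are *good* for it.

The obstacle to decidability is the unbounded number of probes.

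**Lemma 5.** If $P$ has $n$ states and $s\notin\mathcal F(P)$, then one can delete all but at most $n$ probes, while also keeping the anchor's probe if there is one, so that the result is still not in $\mathcal F(P)$.

*Proof.* Let $\Pi$ be the set of paths of $P$ along $s$ satisfying (F1) and (F3). Say that two paths *meet* if they start slot $i$ in the same state for infinitely many $i$. Among any $n+1$ paths, two meet.

Choose a maximal family $\pi_1,\dots,\pi_h\in\Pi$ of which no two meet. Then $h\le n$, and every path in $\Pi$ meets some $\pi_l$.

Fix $l$, and suppose that each probe is satisfied by some path in $\Pi$ that meets $\pi_l$. Then every requirement has such a witnessing path, since $\pi_l$ itself serves for the components. List the requirements so that each occurs infinitely often.

Build a path by first following $\pi_l$ beyond the anchor slot, if any. Then, for each listed requirement in turn:

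1. follow $\pi_l$ to a meeting point with the witnessing path;
2. follow the witnessing path through a good slot;
3. return to $\pi_l$ at a later meeting point.

This path fulfils $s$, a contradiction.

So for each $l$ there is a probe that no path in $\Pi$ meeting $\pi_l$ satisfies. Keep these at most $h$ probes. No path in $\Pi$ satisfies them all. ∎

### Proof of Theorem 4(a)

Take $s\in\mathcal F(Q)\setminus\mathcal F(P)$, without an anchor in the case of $\sqsubseteq_t$. Deleting probes preserves membership in $\mathcal F(Q)$. By Lemma 5, we may assume at most $n$ probes, or $n+1$ if there is an anchor. We may also intersect all action sets with the finite set of visible labels of $P$ and $Q$.

Fix the sets $X_j$ and the choice of the anchor's probe. The rest of a scenario is an infinite word over a finite alphabet. Its $i$-th letter records $a_i$, $E_i$, $\{j:i\in I_j\}$ and whether $i=d$.

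The words that encode failures of a network are accepted by a generalised Büchi automaton. This automaton guesses the path and has one acceptance condition per requirement.

By Büchi's theorem [3], $\omega$-regular languages are closed under difference, and each nonempty one contains a word $uv^\omega$. So we may take $s$ of this form, with any anchor in $u$. Identifying controller states modulo the period makes the test of Lemma 3 and the context of Lemma 4 finite. The test has one controller and at most $n$ other components. ∎

### Proof of Theorem 4(b)

Let $k=n-2$, take indices modulo $k$, and define

$$A_0:=c.A_1+a.0,\qquad A_r:=c.A_{r+1}\ \ (r\neq0),\qquad G:=c.G,$$

$$P:=\sum_{r<k}\tau.A_r,\qquad Q:=\sum_{r<k}\tau.A_r+\tau.G.$$

Then $P$ has $n$ states.

Consider the scenario with $a_i=c$, $E_i=\{c\}$ and the $k$ probes $(\{a\},\{i:i\equiv j\})$. The process $Q$ fulfils it through $G$. A path of $P$ that starts with $A_r$ violates the probe $j\equiv-r$. Hence $P\not\sqsubseteq_t Q$.

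Now let $T$ be a network with at most $k$ components, and take a failing run of $T|Q$. If it avoids $G$, it is also a failing run of $T|P$. Otherwise, consider the scenario extracted in Lemma 1, which has one probe per starving thread of $T$. By the proof of that lemma, it suffices to show that $P$ fulfils this scenario. We replace the choice of $G$ by a suitable $A_r$.

*If $c$ occurs exactly $e<\infty$ times,* choose $r$ with $r+e\not\equiv0$. Eventually the new path has the same offers as $G$, so it fulfils the scenario.

*If $c$ occurs infinitely often,* some component of $T$ moves infinitely often, so there are at most $k-1$ probes. For each probe $j$, choose a residue $e_j$ such that infinitely many of its witnessing states occur after a number of $c$'s congruent to $e_j$. Choose $r$ with $r+e_j\not\equiv0$ for all $j$. The new path satisfies every probe and has no starving thread.

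Thus $T|P$ can fail. A separating test needs at least $k+1=n-1$ components. ∎

### Proof of Theorem 4(c)

*Upper bounds.* Guess the sets $X_j$ and the anchor's probe, if any. Then guess $u$ and a nonempty $v$ from part (a), letter by letter. For each of the two state graphs, store only the following data, in the style of Büchi's transition profiles:

- the set $Z_u$ of states reachable along $u$ while respecting the anchor;
- the relation $\to_v$ of being connected by a path along $v$;
- for each requirement $r$, the relation $\to_v^r$ of being connected by such a path with a slot that is good for $r$.

Letters and stored data have polynomial size. For a single letter, the relations are computed by graph reachability. They extend to longer words by composition, using

$$\to_{vw}^{\,r}\;=\;(\to_v^r\,;\to_w)\;\cup\;(\to_v\,;\to_w^r).$$

The word $uv^\omega$ encodes a failure iff some state $q$, reachable from $Z_u$ by $\to_v^*$, satisfies

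$$q\;(\to_v^*\,;\to_v^r\,;\to_v^*)\;q\qquad\text{for every requirement } r.$$

For necessity, take a state that recurs at the boundaries between copies of $v$. For sufficiency, repeat these loops in turn.

So the complement of each preorder is in nondeterministic polynomial space, and Savitch's theorem gives PSPACE. State graphs of networks have at most exponential size, which gives EXPSPACE.

*Lower bounds.* We reduce from inclusion of finite traces, with $\tau$ ignored. Let $N_1,N_2$ be networks whose visible actions lie in a finite set $\Gamma$ of names. Take a fresh name $a'$ for each $a\in\Gamma$.

Obtain $\tilde N_i$ by adding a summand $\tau.0$, called *quitting*, to every sum of $N_i$. Put

$$J:=\tau.0+\sum_{a\in\Gamma}\bar a.a'.J,\qquad N_i^\circ:=(J\,|\,\tilde N_i)\backslash\Gamma.$$

We claim that, for either preorder, $N_1^\circ\sqsubseteq N_2^\circ$ iff every finite trace of $N_2$ is a trace of $N_1$.

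Suppose $N_1^\circ\sqsubseteq_t N_2^\circ$, and let $w$ be a trace of $N_2$. Its primed copy is a fair trace of $N_2^\circ$, because all components can quit afterwards. It is therefore a fair trace of $N_1^\circ$, so $w$ is a trace of $N_1$.

Conversely, assume trace inclusion, and take a path of $N_2^\circ$ that fulfils a scenario. The handshakes of $J$ spell a word all of whose finite prefixes are traces of $N_1$. By König's lemma, $N_1$ has a path with this word as its trace.

Keep the moves of $J$ in their slots. Before each handshake, insert the finitely many internal steps that $N_1$ needs. Let each component of $N_1$ that moves only finitely often quit once it has no moves left on that path.

All visible offers come from the component $J$, whose states in each slot are unchanged. The only starving threads are $0$'s and possibly a thread $a'.J$, whose enabling is unchanged. So the new path fulfils the same scenario, and $N_1^\circ\sqsubseteq_c N_2^\circ$. This proves the claim.

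Language inclusion for nondeterministic finite automata is PSPACE-hard [14]. Adding an end marker and removing useless states reduces it to trace inclusion. For automata $N_i$, the state graph of $N_i^\circ$ has polynomial size. This gives PSPACE-hardness.

Language inclusion for regular expressions with squaring is EXPSPACE-hard [11]. We may assume that no subexpression denotes the empty language. Translate an expression $e$ into a network with one automaton per subexpression, using restricted call and return handshakes.

When called, a leaf performs its letter, if it has one, and returns. An inner node calls its children as its operator prescribes and then returns. In particular, squaring calls its child twice. A top automaton calls the root and then performs an end marker $\#$.

This network has polynomial size, and its traces are exactly the prefixes of the words in $L(e)\#$. So trace inclusion of networks is EXPSPACE-hard, and by the claim so are both preorders. ∎
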